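\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\Xbar{\overline{X}}
\newcommand\Ybar{\overline{Y}}
\newcommand\Bbar{\overline{B}}
\newcommand\kbar{\overline{k}}

\begin{document}
\frenchspacing

\begin{center}
{\bf\large Quartic K3 surfaces without automorphisms, by twisting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\small
\begin{minipage}{4in}
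Van Luijk proved, with the help of machine computations, that over every
field of characteristic at most $5$ some smooth quartic surface has
trivial geometric automorphism group. We give a short proof that needs no
computer. The quartics are obtained as twists of three elliptic surfaces.
\end{minipage}
\end{center}

\section{Introduction}

Throughout, $\kbar$ stands for an algebraic closure of the field $k$. If
$X$ is a variety over $k$, then $\Xbar$ is its base change to $\kbar$, and
$\Aut\Xbar$ is the group of automorphisms of $\Xbar$ over $\kbar$. Poonen
[Po] showed that over every field there is a smooth hypersurface $X$ of
dimension $n\geq1$ and degree $d\geq3$ with $\Aut\Xbar=\{1\}$, provided
that $(n,d)$ is neither $(1,3)$ nor $(2,4)$. Plane cubics are a true
exception. For quartic surfaces, whose automorphisms need not be linear,
Van Luijk [VL] obtained the following result.

\begin{theorem}\label{main}
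Over every field $k$ of characteristic $0$, $2$, $3$, or $5$ there is a
smooth quartic surface $X\subset\P^3_k$ for which $\Aut\Xbar$ is trivial.
\end{theorem}

His proof uses two families of quartics, one containing a line and one
containing a conic. In each he determines the linear automorphisms by
solving for the entries of a $4\times4$ matrix. Nonlinear automorphisms are
excluded by finding members with geometric Picard number $2$, and this is
done by computer. In characteristic $3$, for instance, it takes a point
count over $\F_{3^{10}}$, and in characteristic $5$ a computation in
$p$-adic cohomology, for which see also [AKR].

We will not write down any quartic. We start from an elliptic K3 surface
$Y$ with a section, which is allowed to have automorphisms and can
therefore be taken so special that its zeta function comes from classical
character sums. Twisting $Y$ by an $\ell$-torsion class keeps the Picard
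number, but removes the section and with it the automorphisms. The Picard
lattice then shows that the twist is a smooth quartic. The same
construction serves in characteristics $2$, $3$, and $5$, and no sum that
we evaluate term by term has more than $27$ terms. Unlike [VL], it does not
provide equations, which Theorem \ref{main} does not require.

The plan of working with Picard number $2$, and of reaching characteristic
$0$ by reduction, is taken from [VL]. Producing new K3 surfaces over a
finite field from Galois invariant torsion classes is an idea of Artin and
Swinnerton-Dyer [AS] and of Lieblich, Maulik, and Snowden [LMS]. Over the
complex numbers, the twists of an elliptic K3 surface of Picard number $2$
and their lattices were studied by Van Geemen [VG], see also [MS].

Section \ref{idea} describes the twist, section \ref{examples} gives the
three surfaces $Y$, and section \ref{mainproof} completes the proof.

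\section{The idea}\label{idea}

In this section we set $k=\F_p$ and $B=\P^1_k$, and $\ell\geq5$ is a prime
different from $p$. Take a Weierstrass equation with nonzero discriminant
and coefficients $a_i\in k[t]$ of degree at most $2i$. With the coordinates
$(1/t,x/t^4,y/t^6)$ near $t=\infty$, it defines a family
$\pi\colon Y\to B$ of geometrically integral plane cubics. If the surface
$Y$ is smooth, then we call it a {\em Weierstrass K3 surface}. It is indeed
a K3 surface, by $R^1\pi_*\O_Y=\O_B(-2)$ and the canonical bundle formula.

We write $O$ for the zero section and $F$ for the class of a fiber. They
span a unimodular sublattice of $H^2(\Ybar,\Z_\ell(1))$, whose orthogonal
complement $T$ is unimodular of rank $20$. Let $P$ be the characteristic
polynomial of Frobenius on $T$.

\begin{proposition}\label{criterion}
Let $Y$ be a Weierstrass K3 surface over $k$ such that
\begin{itemize}
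\item[{\rm (a)}] no root of $P$ is a root of unity, and
\item[{\rm (b)}] $P \bmod \ell$ has $1$ as a root of multiplicity exactly $2$.
\end{itemize}
Then there is a smooth quartic $X\subset\P^3_k$ with a genus one fibration
$X\to B$ whose Jacobian is $Y$, and which is \'etale locally on $B$
isomorphic to $Y$, with the following properties.
\begin{itemize}
\item[{\rm (1)}] The fibers have degree $\ell$. Up to sign, the hyperplane
class $H$ is the only class in $\Pic\Xbar$ of square $4$.
\item[{\rm (2)}] Every automorphism of $\Xbar$ is linear and permutes the
fibers, and $\Aut\Xbar$ acts faithfully on $\Bbar$.
\end{itemize}
\end{proposition}

The first of the next two lemmas constructs $X$ and the second embeds it.

\begin{lemma}\label{twist}
Let $Y$ be a Weierstrass K3 surface and let
$v\in T/\ell T\subset H^2(\Ybar,\mu_\ell)$ be fixed by Frobenius. Then
there is a K3 surface $X\to B$ over $k$ with Jacobian $Y$, \'etale locally
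isomorphic to $Y$, and a line bundle $D$ on $X$ with $D\cdot F=\ell$ and
$D^2\equiv v^2 \pmod \ell$.
\end{lemma}

\begin{proof}
Let $M$ be the \'etale sheaf on $B$ of $\ell$-torsion sections of $Y$. As
the fibers are integral, line bundles on $Y$ modulo those from the base are
the same as line bundles on the generic fiber, also after \'etale base
change. Hence $M=R^1\pi_*\mu_\ell$, and translations by $M$ preserve
$\O(\ell O)$ locally on $B$. The Leray spectral sequence gives a map
$$
\theta_Y\colon\{w\in H^2(\Ybar,\mu_\ell): w\cdot F=0\}
\longrightarrow H^1(\Bbar,M).
$$
Since $k$ has cohomological dimension $1$, the Galois invariant class
$\theta_Y(v)$ comes from an $M$-torsor $A$ on $B$.

Twist the $M$-equivariant embedding $Y\subset\P(\pi_*\O(\ell O))$ by $A$.
We obtain a smooth surface $X$ inside a Severi--Brauer scheme over $B$,
which is a projective bundle because $\Br B=0$. Let $D$ be the restriction
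of $\O(1)$ to $X$. \'Etale locally on $B$, the pair $(X,D)$ is
$(Y,\O(\ell O))$, and the gluing is by translations. So $X$ has Jacobian
$Y$ and $D\cdot F=\ell$. Translations act trivially on $R^1\pi_*\O$ and on
all $R^i\pi_*\mu_\ell$, so these sheaves, with their cup products and trace
maps, are the same for $X$ as for $Y$. In particular $X$ is a K3 surface,
and there is a map $\theta_X$ with the same target as $\theta_Y$.

The class $c_1(D)\in H^2(\Xbar,\mu_\ell)$ is that of the gerbe of $\ell$-th
roots of $D$. Up to sign, its image under $\theta_X$ is the torsor of
isomorphism classes of such roots taken locally on the base, see [Gi], V.3.
For $\O(\ell O)$ these roots are the $\O(S)$ with $S$ a section of $M$, so
for $D$ they form the torsor $A$. Therefore
$\theta_X(c_1(D))=\pm\theta_Y(v)$. The Leray spectral sequence is
multiplicative, so on both surfaces the square of a class $w$ with
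$w\cdot F=0$ is computed from $\theta(w)$ by the same pairing
$$
H^1(\Bbar,M)\times H^1(\Bbar,M)\longrightarrow
H^2(\Bbar,R^2\pi_*\mu_\ell^{\otimes2})=\Z/\ell\Z.
$$
This gives $D^2\equiv v^2$.
\end{proof}

For odd $p$ the embedding in the next lemma follows from the work of
Saint-Donat [SD]. The argument below also covers $p=2$.

\begin{lemma}\label{embed}
Let $X$ be a K3 surface over $k$ with a genus one fibration and a line
bundle $H$, such that $\Pic\Xbar=\Z H\oplus\Z F$ with $H^2=4$ and
$H\cdot F=\ell$. Then $H$ embeds $X$ as a quartic in $\P^3_k$, the only
classes of square $4$ are $\pm H$, and every automorphism of $\Xbar$ fixes
$H$ and $F$.
\end{lemma}

\begin{proof}
For a class $C=mH+nF$ we have
\begin{equation}\label{form}
C^2=2m(2m+\ell n),\qquad (C\cdot H)^2=(4m+\ell n)^2=4C^2+\ell^2n^2.
\end{equation}
As $\ell\nmid3$, no class has square $-2$ and only $\pm H$ have square $4$.
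By adjunction all curves on $\Xbar$ satisfy $C^2\geq0$, so effective
classes are nef. By Riemann--Roch and $H\cdot F>0$, the class $H$ is
effective. By (\ref{form}), a curve $C$ with $C\cdot H\leq4$ has $n=0$, and
so belongs to $|H|$. Hence $H$ is ample and every $C\in|H|$ is integral, of
arithmetic genus $3$.

The dualizing sheaf of an integral Gorenstein curve of arithmetic genus at
least $2$ is globally generated, see [Ha], Thm. 1.6. From $H|_C=\omega_C$
and $H^1(X,\O_X)=0$ we see that $H$ is globally generated with $h^0(H)=4$.
It defines a finite map $\varphi$ from $\Xbar$ onto a quadric or a quartic
$Z\subset\P^3$. A quadric has reducible plane sections, while $|H|$ has no
reducible members, so $Z$ is a quartic. Now $\O_Z\subset\varphi_*\O_{\Xbar}$
both have Hilbert polynomial $2n^2+2$. They are therefore equal, and
$\varphi$ is an embedding.

An automorphism fixes $H$, the only ample class of square $4$. It then
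fixes $F$, which by (\ref{form}) is the only class $C$ with $C^2=0$ and
$C\cdot H=\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Every divisor class on $\Ybar$ is fixed by a power of Frobenius, so (a)
gives $\Pic\Ybar=\Z O\oplus\Z F$. Thus the generic fiber of $\Ybar$ has no
$\kbar(t)$-point other than $O$.

By (b), the generalized $1$-eigenspace $W$ of Frobenius on $T/\ell T$ is a
plane. It is nondegenerate because Frobenius is an isometry. Its orthogonal
group has order $2(\ell\pm1)$, so Frobenius, being unipotent on $W$, is the
identity on $W$. A nondegenerate binary form over $\F_\ell$ takes all
nonzero values, so some $v\in W$ has $v^2=4$. Let $X$ and $D$ be as in
Lemma \ref{twist}. As $D^2$ is even, we have $D^2\equiv4\pmod{2\ell}$, and
adding a multiple of $F$ to $D$ gives a line bundle $H$ with $H^2=4$ and
$H\cdot F=\ell$.

A class on $\Xbar$ orthogonal to $F$ defines a $\kbar(t)$-point of the
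Jacobian. It is therefore trivial on the generic fiber, and so a multiple
of $F$. No class $C$ has $C\cdot F=1$, as otherwise $H\in\ell C+\Z F$ would
give $\ell\mid H^2$. Hence all degrees $C\cdot F$ are divisible by $\ell$,
we have $\Pic\Xbar=\Z H\oplus\Z F$, and Lemma \ref{embed} applies.

It remains to show that an automorphism $\sigma$ acting trivially on
$\Bbar$ is trivial. Consider the $\kbar(t)$-morphism
$R\mapsto[\sigma(R)-R]$ from the generic fiber of $\Xbar$ to its Jacobian.
If $\tau$ is the automorphism of the Jacobian induced by $\sigma$, then
this morphism has degree $\deg(\tau-1)=4-\deg(\tau+1)\leq4$. Pulling back
$\O(O)$ shows that the degree is divisible by $\ell$. So the morphism is
constant. Its value can only be $O$, which means $\sigma=1$.
\end{proof}

\section{Explicit elliptic surfaces}\label{examples}

We use the following surfaces $Y$ over $\F_p$, where $\kappa\in\F_5^*$ will
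be chosen below.
\begin{equation}\label{surfaces}
\begin{array}{c|l|l|c}
p & Y & f(t) & \ell\\ \hline
2 & y^2+y=x^3+x+1+f(t) & t^{11}+t^5 & 7\\
3 & y^2=x^3-x-1+f(t) & t^{11}-t & 19\\
5 & y^2=x^3+\kappa x+f(t) & t^{11} & 7
\end{array}
\end{equation}
The last one is a form of Kond\=o's surface with an automorphism of order
$44$, see [Ko]. Its relation to Jacobi sums is well known, see [LSY].

The partial derivatives show at once that each $Y$ is smooth over
$t\neq\infty$. Near $t=\infty$ the equation reads $y^2=x^3+t^{-1}$ modulo
$t^{-2}$, so $Y$ is smooth there too, and is a Weierstrass K3 surface. The
fiber at $0$ is smooth, and the fiber at $\infty$ is the only cuspidal one.

\begin{proposition}\label{zeta}
For a suitable $\kappa$, the three pairs $(Y,\ell)$ in (\ref{surfaces})
satisfy conditions {\rm (a)} and {\rm (b)} of Proposition \ref{criterion}.
\end{proposition}

Set $q=p^n$ and let $N_n$ be the number of solutions $(x,y,t)\in\F_q^3$ of
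the equation of $Y$. Then $\#Y(\F_q)=N_n+2q+1$, and the Lefschetz formula
becomes
\begin{equation}\label{trace}
\sum_{P(\gamma)=0}\gamma^n=(N_n-q^2)/q.
\end{equation}
Here and below, roots are counted with multiplicity.

\begin{proof}[Proof of Proposition \ref{zeta} for $p=2,3$]
Let $\psi(j)=\exp(2\pi ij/p)$ and $S_n=\sum_{t\in\F_q}\psi(\Tr f(t))$. As
$f$ is odd, $S_n$ is real. The equation of $Y$ is an Artin--Schreier
equation, in $y$ for $p=2$ and in $x$ for $p=3$. Counting its solutions
with additive characters gives $N_n-q^2=(N_n'-q)S_n$, where $N_n'$ is the
number of solutions with $t=0$. Since $N'_1=0$, the Frobenius eigenvalues
$\epsilon,\bar\epsilon$ of the elliptic curve at $t=0$ are the roots of
$z^2-pz+p$.

For a monic $g\in\F_p[t]$, set $\Lambda(g)=\sum_{g(\alpha)=0}f(\alpha)$,
and let $c_n$ be the sum of $\psi(\Lambda(g))$ over all monic $g$ of degree
$n$. By Weil's theorem (see [LN], Thms. 5.36 and 5.37), we have
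$$
\exp\Big(\sum_{n\geq1}S_nz^n/n\Big)=\sum_{n\geq0}c_nz^n
=\prod_{j=1}^{10}(1-\beta_jz),\qquad|\beta_j|=\sqrt p.
$$
So by (\ref{trace}) the roots of $P$ are the twenty numbers
$\epsilon\beta_j/p$ and $\bar\epsilon\beta_j/p$.

For $g=t^5+at^4+bt^3+ct^2+dt+e$, Newton's identities give $\Lambda(g)$ as
the following function on $\F_p^5$.
\begin{align*}
p=2:\quad& c(a+b)+d(ab+bc+c)+e(ab+ad+b+c+1),\\
p=3:\quad& bc(a^2-ac+b-1)+d(a^2c+ab-ab^2-a)+d^2(c-a)\\
&\qquad+e(a^2+a^2b+ac-b-bd+c^2)+ae^2.
\end{align*}
As $\Lambda(tg)=\Lambda(g)$, we get $c_n$ for $n<5$ by setting the last
$5-n$ coefficients to zero. In particular $c_1=p$ and $c_2=p^2$. For fixed
$(a,d)$, let $\Sigma$ be the sum of $\psi(\Lambda)$ over $(b,c,e)$, and
$\Sigma_0$ the part with $e=0$.
$$
\begin{array}{c|c|l|cc}
p&(a,d)&\Lambda&\Sigma_0&\Sigma\\ \hline
2&(0,0)&bc+e(b+c+1)&2&4\\
 &(0,1)&c+e(b+c+1)&0&0\\
 &(1,0)&bc+c+e(c+1)&2&0\\
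 &(1,1)&b+ec&0&0\\ \hline
3&(0,0)&c(b^2-b)+e(c^2-b)&6&9\\
 &(0,1)&c(b+1)^2+e(c^2+b)&3&9\\
 &(0,-1)&c(b+1)^2+ec^2&3&9\\
 &(1,0)&bc(b-c)+e(c-1)^2+e^2&6&9\\
 &(1,1)&bc(b-c)+b-b^2+1-c+e((c-1)^2-b)+e^2&3&0\\
 &(1,-1)&bc(b-c)+b^2-b+e((c-1)^2+b)+e^2&3&9
\end{array}
$$
For $p=3$, negating $a$, $c$, and $e$ negates $\Lambda$, so $a=-1$ gives
the same sums as $a=1$. Adding up, we find that $(c_1,\ldots,c_5)$ equals
$(2,4,4,4,4)$ for $p=2$ and $(3,9,18,36,63)$ for $p=3$. The $\beta_j$ are
permuted by $\beta\mapsto\bar\beta=p/\beta$ and $c_5$ is nonzero, so
$c_{10-n}=p^{5-n}c_n$. For both primes the result can be written as
$$
\prod_{j=1}^{10}(z-\beta_j)=z^5h(z+p/z),\qquad
h(\xi)=\xi^2(\xi+p)(\xi^2-6)+p^2.
$$

By its Newton polygon, all roots of $h$ have $p$-adic valuation $2/5$. So
no $\beta_j$ has valuation $1/2$, whereas $\epsilon$ and $\bar\epsilon$ do.
Thus no root of $P$ is a $p$-adic unit, which proves (a).

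The pair $(h(p),h'(p))$ equals $(-4\cdot7,\,24)$ for $p=2$ and
$(9\cdot19,\,27\cdot17)$ for $p=3$. So $p=\epsilon+\bar\epsilon$ is a simple
root of $h$ modulo $\ell$. Modulo a prime above $\ell$ we have
$\epsilon\not\equiv\bar\epsilon$, as $\ell\nmid p^2-4p$. Hence exactly one
$\beta_j$ is congruent to $\bar\epsilon=p/\epsilon$, and exactly one to
$\epsilon=p/\bar\epsilon$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeta} for $p=5$]
For the facts on Gauss sums $G(\chi)$ and Jacobi sums
$J(\chi,\chi')=G(\chi)G(\chi')/G(\chi\chi')$ used here, see [IR], Chapters
8, 11, and 14. If $5\nmid n$, then $t\mapsto t^{11}$ permutes $\F_q$, so
$N_n=q^2$. If $5\mid n$, then $44\mid q-1$. Let $\eta$ be the quadratic
character of $\F_q^*$, and let $\chi$ and $\lambda$ run over the characters
of order $11$ and $44$. Summing first over $t^{11}$ and then over $x^2$,
with $\lambda^2=\chi\eta$, we get
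$$
N_n-q^2=\sum_{x,t}\eta(x^3+\kappa x+t^{11})
=\sum_\chi J(\chi,\eta)\sum_x(\chi\eta)(x^3+\kappa x)
=\sum_\lambda\lambda(-\kappa^3)J(\lambda^{24},\lambda^{22})J(\lambda,\lambda^2).
$$
For $q=5^5$, write the term of $\lambda$ as $q\delta_\lambda$. The twenty
numbers $\delta_\lambda$ are conjugate, have absolute value $1$, and are
units away from $5$. As $\delta_{\lambda^5}=\delta_\lambda$, they lie in
$K=\Q(i,\sqrt{-11})$, the decomposition field of $5$ in $\Q(\zeta_{44})$. By
the Hasse--Davenport relation, the right-hand side of (\ref{trace}) for
$n=5m$ is $\sum_\lambda\delta_\lambda^m$. Hence $P(z)=Q(z^5)$, where $Q$ is
the characteristic polynomial of $\delta_\lambda$ for $K/\Q$.

By Stickelberger's theorem, the four primes of $K$ above $5$ can be indexed
by $j=\pm1,\pm3$, with $-j$ complex conjugate to $j$, so that above the
$j$-th prime $G(\lambda^m)$ has valuation $s(jm)$. Here $s(m)$ is the sum
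of the fractional parts of $5^rm/44$ for $0\leq r\leq4$. We have
$$
s(1)=s(9)=\tfrac74,\qquad s(3)=\tfrac94,\qquad
s(22)=s(66)=\tfrac52,\qquad s(24)=s(72)=3.
$$
The valuation $s(j)+s(22j)+s(24j)-s(3j)-5$ of $\delta_\lambda$ is thus $0$
for $j=1$ and $1$ for $j=3$. So $\delta_\lambda$ generates an ideal
$\mathfrak p/\bar{\mathfrak p}$ with $\mathfrak p$ a prime above $5$. The
same is true of
$$
\delta=-\frac15\cdot(2+i)\cdot\frac{3+\sqrt{-11}}2,
$$
whose last two factors have norm $5$ in their quadratic fields. Choose
$\lambda$ so that the two ideals agree. Then $\delta_\lambda/\delta$ is a
unit all of whose conjugates have absolute value $1$, so it is a root of
unity in $K$, that is, a power of $i$. Since $(5^5-1)/4$ is odd,
$\lambda(-\kappa^3)$ runs through all powers of $i$ as $\kappa$ runs
through $\F_5^*$. We choose $\kappa$ with $\delta_\lambda=\delta$.

Now (a) holds because $\delta$ is not a unit. Condition (b) follows from
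$P(z)=Q(z^5)$ and
\[
5Q(z)=5z^4+12z^3+15z^2+12z+5\equiv5(z-1)^2(z^2+3z+1)\pmod 7.\qedhere
\]
\end{proof}

\begin{remark}
In the three cases $pP(1)$ equals $7^2$, $19^2$, and $7^2$. By the
Artin--Tate formula this is the order of the Tate--Shafarevich group of
$Y$, which explains the choice of $\ell$. We do not use this.
\end{remark}

\section{Proof of the main theorem}\label{mainproof}

\begin{lemma}\label{autY}
Let $Y$ be one of the surfaces (\ref{surfaces}). Every automorphism of
$\Ybar$ that permutes the fibers and preserves $O$ has the form
$$
(t,x,y)\mapsto(\zeta t,\;u^2x+r,\;u^3y+sx+w)
$$
with $r,s,w\in\overline\F_p[t]$ and constants $\zeta,u$ satisfying
$\zeta^{11}=u^6=\pm1$.
\end{lemma}

\begin{proof}
The cuspidal fiber is preserved, so $t\mapsto\zeta t+c$. Like any
isomorphism of Weierstrass models over $\overline\F_p[t]$, the automorphism
acts on $x$ and $y$ as displayed and multiplies the equation by $u^6$.

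For odd $p$, the coefficients of $xy$, $y$, $x^2$, and $x$ give
$s=w=3r=0$ and $u^4=1$. Up to an additive constant, what remains is
$u^6f(t)-f(\zeta t+c)=r^3+a_4r$, with $a_4=-1$ or $\kappa$. So
$\deg r\leq3$, and the coefficients of $t^{11}$ and $t^{10}$ give
$\zeta^{11}=u^6$ and $c=0$.

For $p=2$, the coefficients of $y$, $x^2$, and $x$ give $u^3=1$,
$s^2=u^4r$, and $s=u^2r^2+u^2+1$, so $r$ and $s$ are constant. Up to an
additive constant, what remains is $f(t)+f(\zeta t+c)=w^2+w$. So
$\deg w\leq5$, and the coefficients of $t^{11}$ and $t^9$ give
$\zeta^{11}=1$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The automorphism scheme of a projective variety is locally of finite type.
If it has only one point over an algebraically closed field, then the same
holds over every extension. So we may assume that $k$ is a prime field.

For $p=2,3,5$, let $X_p$ be the quartic over $\F_p$ provided by
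Propositions \ref{criterion} and \ref{zeta}, and take
$\sigma\in\Aut\Xbar_p$. It induces an automorphism of the Jacobian $\Ybar$,
with constants $\zeta$ and $u$ as in Lemma \ref{autY}. From $\zeta^{22}=1$
and the faithfulness of the action on the base we get $\sigma^{22}=1$.

The smooth fiber $C$ at $t=0$ is preserved by $\sigma^2$. No elliptic curve
has a group automorphism of order $11$, so $\sigma^2$ acts on $C$ as a
translation. This translation is killed by $11$, and also by $\ell$,
because it preserves the line bundle $H|_C$ of degree $\ell$. Hence the
linear map $\sigma^2$ fixes $C$ pointwise. The irreducible curve $C$ has
degree $\ell>4$, so it lies in no plane, and therefore $\sigma^2=1$. This
gives $\zeta^2=u^2=1$, so $\zeta=\zeta^{11}=u^6=1$, and thus $\sigma=1$.

For $k=\Q$, choose a quartic form over $\Z$ that reduces to an equation of
$X_2$ modulo $2$ and of $X_3$ modulo $3$. It defines a smooth quartic $X$
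over $\Q$. Specialization embeds the lattice $\Pic\Xbar$ in $\Pic\Xbar_2$
(see [Fu], section 20.3), so $\pm H$ are its only classes of square $4$.
Every $\sigma\in\Aut\Xbar$ is therefore linear. It has finite order, since
a smooth quartic surface has only finitely many linear automorphisms, see
[MMo], Thm. 1. By [MMu], Thm. 2, in a smooth polarized family over a
discrete valuation ring whose special fiber is not ruled, every polarized
automorphism of the generic fiber extends to the family. So for $p=2,3$ we
have $\sigma\in\PGL_4(R_p)$, where $R_p$ is the ring of integers of a
finite extension of $\Q_p$. As $\Aut\Xbar_p$ is trivial, $\sigma$ lies in
the kernel of reduction, which is a pro-$p$ group. The order of $\sigma$ is
then a power of $2$ and a power of $3$, so $\sigma=1$.
\end{proof}

\section*{References}

\begin{itemize}
\item[{[AKR]}] Abbott, T., Kedlaya, K., and Roe, D., Bounding Picard numbers
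of surfaces using $p$-adic cohomology, {\em S\'emin. Congr.}, {\bf 21}
(2010), pp. 125--159.
\item[{[AS]}] Artin, M. and Swinnerton-Dyer, H.P.F., The Shafarevich--Tate
conjecture for pencils of elliptic curves on K3 surfaces,
{\em Invent. Math.}, {\bf 20} (1973), pp. 249--266.
\item[{[Fu]}] Fulton, W., {\em Intersection Theory}, second edition,
Springer, 1998.
\item[{[Gi]}] Giraud, J., {\em Cohomologie non ab\'elienne}, Springer, 1971.
\item[{[Ha]}] Hartshorne, R., Generalized divisors on Gorenstein curves and
a theorem of Noether, {\em J. Math. Kyoto Univ.}, {\bf 26} (1986),
pp. 375--386.
\item[{[IR]}] Ireland, K. and Rosen, M., {\em A Classical Introduction to
Modern Number Theory}, second edition, GTM {\bf 84}, Springer, 1990.
\item[{[Ko]}] Kond\=o, S., Automorphisms of algebraic K3 surfaces which act
trivially on Picard groups, {\em J. Math. Soc. Japan}, {\bf 44} (1992),
pp. 75--98.
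\item[{[LN]}] Lidl, R. and Niederreiter, H., {\em Finite Fields}, second
edition, Cambridge University Press, 1997.
\item[{[LMS]}] Lieblich, M., Maulik, D., and Snowden, A., Finiteness of K3
surfaces and the Tate conjecture, {\em Ann. Sci. \'Ec. Norm. Sup\'er.},
{\bf 47} (2014), pp. 285--308.
\item[{[LSY]}] Livn\'e, R., Sch\"utt, M., and Yui, N., The modularity of K3
surfaces with non-symplectic group actions, {\em Math. Ann.}, {\bf 348}
(2010), pp. 333--355.
\item[{[MMo]}] Matsumura, H. and Monsky, P., On the automorphisms of
hypersurfaces, {\em J. Math. Kyoto Univ.}, {\bf 3} (1963/1964),
pp. 347--361.
\item[{[MMu]}] Matsusaka, T. and Mumford, D., Two fundamental theorems on
deformations of polarized varieties, {\em Amer. J. Math.}, {\bf 86} (1964),
pp. 668--684.
\item[{[MS]}] Meinsma, R. and Shinder, E., Derived equivalence for elliptic
K3 surfaces and Jacobians, {\tt arXiv:2303.16638}, 2023.
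\item[{[Po]}] Poonen, B., Varieties without extra automorphisms III:
hypersurfaces, {\em Finite Fields Appl.}, {\bf 11} (2005), pp. 230--268.
\item[{[SD]}] Saint-Donat, B., Projective models of K-3 surfaces,
{\em Amer. J. Math.}, {\bf 96} (1974), pp. 602--639.
\item[{[VG]}] Van Geemen, B., Some remarks on Brauer groups of K3 surfaces,
{\em Adv. Math.}, {\bf 197} (2005), pp. 222--247.
\item[{[VL]}] Van Luijk, R., Quartic K3 surfaces without nontrivial
automorphisms, {\tt arXiv:math/0511542}, 2005.
\end{itemize}

\end{document}
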